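# A short proof of the Cavendish–Parlier bounds on the Weil–Petersson diameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Weil–Petersson diameter of the moduli space of genus $g$ surfaces with $n$ unlabelled punctures lies between $2\sqrt{3g-3+n}$ and $C(\sqrt n+\sqrt g\log(g+1))$, where $C$ is absolute. The proof consists of two gradient estimates, a walk around a spanning tree, and two shears of the plane.

## 1. Introduction

Let $D(g,n)$ be the Weil–Petersson (WP) diameter of the moduli space $\mathcal M_{g,n}$. Mapping classes may permute the punctures, as in [CP]. Put
$$N=2g-2+n>0,\qquad \xi=3g-3+n\le \tfrac32N .$$
The letters $c$ and $C$ denote positive absolute constants, which may change from line to line.

**Theorem.** *For all $g,n$ with $N>0$,*
$$2\sqrt{3g-3+n}\ \le\ D(g,n)\ \le\ C\bigl(\sqrt n+\sqrt g\,\log(g+1)\bigr).$$

In particular, for every fixed $n$,
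$$\liminf_{g\to\infty}\frac{D(g,n)}{\sqrt g}\ge 2\sqrt3,\qquad \limsup_{g\to\infty}\frac{D(g,n)}{\sqrt g\log g}\le C, \tag{A}$$
and for every fixed $g$,
$$2\le\liminf_{n\to\infty}\frac{D(g,n)}{\sqrt n}\le\limsup_{n\to\infty}\frac{D(g,n)}{\sqrt n}\le C. \tag{B}$$

### Previous results

The growth rates (A) and (B), with unspecified constants, are due to Cavendish and Parlier [CP, Theorems 1.2 and 1.1]. They first reach a maximally noded surface by two recursions. One rests on the Balacheff–Sabourau diastolic inequality, and the other on the Balacheff–Parlier square-root bound for Bers' constant of punctured spheres. They then connect maximally noded surfaces by several algorithms in a "cubical pants graph".

Rafi and Tao [RT] obtained a second proof of the upper bound in (A) from their estimate of the Teichmüller diameter of the thick part. It combines a sorting algorithm using simultaneous Whitehead moves with a separate bound on the distance to a surface with short pants. It gives $C\sqrt{g+n}\log(g+n)$, and so does not give (B).

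Recently Wu [Wu] proved the matching lower bound $c\sqrt g\log g$, which supersedes the conditional bound [CP, Theorem 1.3]. For the upper bound he relies on [CP].

### What is new

Our proof needs no diastolic inequality, square-root Bers bound, pants graph, sorting algorithm or convexity of strata. The upper bound comes from three observations.

1. A multicurve of length $L$ can be pinched at cost $C\sqrt N\log(2+L/N)$. Crude polynomial length bounds therefore suffice to remove the genus.
2. The punctures can be paired off all at once, at cost $C\sqrt N$. This halves their number.
3. Any permutation of $m$ equally spaced points on a line is realized by two shears and a rotation, with dilatation at most $m^4$.

The resulting bound is uniform in $(g,n)$. Combined with Wu's theorem for closed surfaces, it determines the order of $D(g,n)$ for all $g$ and $n$ (§6).

### Scope

We prove [CP, Theorem 1.2] at full strength, and the $\sqrt n$ growth in [CP, Theorem 1.1] with genus-independent constants. The latter theorem also asserts that the ratio in (B) *converges* to a genus-independent limit. **That assertion is not proved here.** The argument for it in [CP] uses a comparison that does not follow from the reason given there, as an example in §6 shows.

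## 2. Standard facts

We normalize the WP metric by $\|\mu\|^2=\int_X|\mu|^2\,dA$ for harmonic Beltrami differentials $\mu$, and write $d$ for WP distance. A *curve* is an essential, nonperipheral simple closed curve up to isotopy. A *multicurve* $\sigma$ is a set of distinct disjoint curves, and $\ell_\sigma$ is its total geodesic length. We use the following facts.

**(F1) Completion** [M, W1]. The completion $\overline{\mathcal T}$ of Teichmüller space $\mathcal T$ is the union of the strata $\mathcal S_\sigma$ of surfaces whose set of nodes is $\sigma$. Each stratum carries the product of the WP metrics of the complementary pieces. Length functions extend continuously to $\overline{\mathcal T}$, with value $\infty$ on curves crossing a node. The closure of $\mathcal S_\sigma$ is $\{\ell_\sigma=0\}$. The quotient $\overline{\mathcal M}$ is compact.

**(F2) Riera's formula** [R]. If $\alpha,\beta$ are equal or disjoint curves on $X=\mathbb H/\Gamma$, then
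$$\langle\nabla\ell_\alpha,\nabla\ell_\beta\rangle=\frac2\pi\Bigl(\delta_{\alpha\beta}\,\ell_\alpha+\sum_{(a,b)}R\bigl(d_{\mathbb H}(a,b)\bigr)\Bigr),\qquad R(t)=2\cosh t\,\log\coth\frac t2-2 .$$
The sum is over $\Gamma$-orbits of ordered pairs of distinct lifts $a$ of $\alpha$ and $b$ of $\beta$. The function $R$ is positive, and $R(t)\sim2\log(1/t)$ as $t\to0$.

**(F3) First variation** [W2, Theorem 3.3]. Write the annular cover of $\alpha$ as $\{x+iy:|y|<\pi/2\}/\ell_\alpha\mathbb Z$, with metric $(dx^2+dy^2)/\cos^2y$. A harmonic $\mu$ lifts to $\bar h\cos^2y$ with $h$ holomorphic, and
$$d\ell_\alpha(\mu)=\operatorname{Re}\int_0^{\ell_\alpha}h(x)\,dx .$$

**(F4) Collars** [B, Chapter 4]. Curves of length less than $1$ are disjoint, and their collars $\{|y|\le\pi/4\}$ embed disjointly. The cusp regions bounded by horocycles of length $2$ also embed disjointly. Call $X$ *thick* if every curve has length at least $1$. On a thick surface, the injectivity radius is at least $c$ outside the cusp regions bounded by horocycles of length $1$.

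**(F5) Bers' constant** [B, Chapter 5; see also P]. Every $X$ has a pants decomposition of total length at most $CN^2$. Any polynomial bound would do.

**(F6) Linch's inequality** [L]. If two marked surfaces are related by a $K$-quasiconformal map, their WP distance is at most $\sqrt{2\pi N}\cdot\frac12\log K$.

## 3. Two gradient estimates

Pinching along the gradient of length is due to Wolpert [W2]. A lower bound for $\|\nabla\ell\|$ that is linear in $\ell$ was derived from (F2) by Bonsante, Seppi and Tamburelli [BST]. What matters below is the factor $N^{-1/2}$.

**Lemma 1.** *If a multicurve $\sigma$ has length $L$ on $X$, then $d(X,\mathcal S_\sigma)\le C\sqrt N\log(2+L/N)$.*

*Proof.* Write $\ell=\ell_\sigma$. We claim that
$$\|\nabla\ell\|\ge c\max\bigl(\sqrt\ell,\ \ell/\sqrt N\bigr). \tag{1}$$
The first bound is immediate from (F2).

For the second, let $U_a\subset\mathbb H$ be the $1$-neighbourhood of a lift $a$ of a component of $\sigma$. The function $\sum_a\mathbf 1_{U_a}$ descends to a function $\nu$ on the surface. Unfolding gives
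$$\int\nu\,dA=2\sinh(1)\,\ell,\qquad \int\nu^2\,dA=2\sinh(1)\,\ell+\sum_{(a,b)}\operatorname{area}(U_a\cap U_b),$$
where the sum is over $\Gamma$-orbits of ordered pairs of distinct lifts.

Let $t=d_{\mathbb H}(a,b)$. The intersection $U_a\cap U_b$ is empty if $t>2$. Otherwise, parametrize $a$ by arclength $s$ from the foot of the common perpendicular, so that $\sinh d_{\mathbb H}(a(s),b)=\sinh t\cosh s$. Every point of $U_a\cap U_b$ projects to a point of $a$ within distance $2$ of $b$. Hence
$$\operatorname{area}(U_a\cap U_b)\le4\sinh(1)\operatorname{arccosh}\frac{\sinh2}{\sinh t}\le C\,R(t).$$
The last inequality holds because $R$ is positive and continuous on $(0,2]$, and both sides have order $\log(1/t)$ near $0$.

By (F2), it follows that $\int\nu^2\,dA\le C\|\nabla\ell\|^2$. The surface has area $2\pi N$, so Cauchy–Schwarz gives $\ell^2\le CN\|\nabla\ell\|^2$. This proves (1). Summing over components, the same proof gives (1) within any stratum on which $0<\ell<\infty$, since the total area is still $2\pi N$.

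Now follow $-\nabla\ell$ from $X$ at unit speed. By (1), the maximal flow line has finite length, so it converges in $\overline{\mathcal T}$. By maximality, its limit has a new node. If $\ell>0$ there, continue with the gradient flow in that stratum. After at most $\xi$ stages we reach $\{\ell=0\}$. By (1), the whole path has length at most
$$C\int_0^L\frac{d\ell}{\max(\sqrt\ell,\ \ell/\sqrt N)}\le C\sqrt N\bigl(2+\log^+(L/N)\bigr).\qquad\square$$

Next, define a mapping-class-invariant function on $\mathcal T$ by
$$f=\Bigl(\sum_{\alpha:\ \ell_\alpha<1}\bigl(1-\sqrt{\ell_\alpha}\bigr)^2\Bigr)^{1/2}.$$
By (F4), $0\le f\le\sqrt\xi$. The zero set of $f$ consists of the thick surfaces. The collar computation in part (a) below also appears in [Wu].

**Lemma 2.** *(a) The function $f$ is $\frac12$-Lipschitz. (b) Every $X\in\mathcal T$ is within distance $\sqrt{2\pi\xi}$ of a thick surface.*

*Proof.* Locally, only finitely many curves contribute to $f$. So $f$ is continuous, and on $\{f>0\}$ it has the locally Lipschitz gradient
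$$\nabla f=-\sum_{\ell_\alpha<1}a_\alpha\nabla\sqrt{\ell_\alpha},\qquad a_\alpha=\frac{1-\sqrt{\ell_\alpha}}f>0,\qquad\sum a_\alpha^2=1 .$$

(a) By Cauchy's theorem, the integral in (F3) can be taken at any height $y$. Thus $d\ell_\alpha(\mu)^2\le\ell_\alpha\int_0^{\ell_\alpha}|h(x+iy)|^2dx$. Multiply by $\cos^2y$ and integrate over $|y|\le\pi/4$. Since $|\mu|^2dA=|h|^2\cos^2y\,dx\,dy$ and $\int_{-\pi/4}^{\pi/4}\cos^2y\,dy>1$, we get
$$4\bigl(d\sqrt{\ell_\alpha}\,(\mu)\bigr)^2=\frac{d\ell_\alpha(\mu)^2}{\ell_\alpha}\le\int_{\text{collar of }\alpha}|\mu|^2\,dA .$$
The collars are disjoint, so Cauchy–Schwarz gives $|df(\mu)|\le\frac12\|\mu\|$.

(b) All terms in (F2) are nonnegative, so $\|\nabla f\|^2\ge\sum a_\alpha^2/(2\pi)=1/(2\pi)$. If $f(X)>0$, the maximal flow line of $-\nabla f$ from $X$ in $\{f>0\}$ therefore has length at most $\sqrt{2\pi}f(X)\le\sqrt{2\pi\xi}$. In particular, it converges in $\overline{\mathcal T}$.

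By (F2) again, each $\ell_\beta$ is nondecreasing along the flow whenever $\ell_\beta<1$. No length tends to $0$, so the limit lies in $\mathcal T$. By maximality, $f=0$ there. $\square$

**Proof of the lower bound.** By (b), $f$ vanishes somewhere. It tends to $\sqrt\xi$ as a pants decomposition is pinched. Since $f$ descends to moduli space, (a) gives $D(g,n)\ge2\sqrt\xi$. $\square$

## 4. Halving the number of punctures

The next lemma adapts the classical way of obtaining a tour, and then a matching, from a spanning tree.

**Lemma 3.** *Let $X$ be thick with $n\ge5$ punctures, and choose $2k$ of them, where $k=\lfloor n/2\rfloor$. There is a multicurve of length at most $CN$ that bounds $k$ disjoint discs, each containing exactly two punctures, both of them chosen.*

*Proof.* Remove the open cusp regions bounded by horocycles of length $1$. Give the remaining compact connected surface $X_0$ its path metric. By (F4), every unit ball in $X_0$ has area at least $c$. So a maximal $2$-separated subset of $X_0$ has at most $CN$ points.

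The balls of radius $2$ about these points cover $X_0$. Hence the graph joining two of the points when their distance is at most $4$ is connected. Realize a spanning tree of this graph by paths of length at most $4$. Join each chosen boundary circle to one of the points by a path of length at most $2$.

Perturb these paths into general position, so that they meet $\partial X_0$ only at the $2k$ endpoints on the chosen circles. Their union is a finite connected graph of length at most $CN$. A minimal connected subgraph containing the $2k$ endpoints is an embedded tree $T$ whose leaves are exactly those endpoints.

Walk once around $T$. The walk passes along each side of each edge once, and visits the leaves in a cyclic order $q_1,\dots,q_{2k}$. Push the portions from $q_{2i-1}$ to $q_{2i}$ slightly off $T$. This gives $k$ disjoint simple arcs that pair the chosen circles, of total length at most $2\operatorname{length}(T)+1$.

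For each arc, take a thin neighbourhood of its union with its two cusp regions. These neighbourhoods are disjoint twice-punctured discs of total boundary length at most $CN$. Their complement is connected and has $\lceil n/2\rceil\ge3$ ends. The boundary curves are therefore essential, nonperipheral and pairwise nonisotopic. Passing to geodesic representatives does not increase their length. $\square$

We must keep track of labels, because an unpaired puncture cannot be exchanged with a node. Let $D_1(g,n)$ be the diameter of the moduli space $\mathcal M^1_{g,n}$ with one labelled puncture. Let $D_{\rm all}(g,n)$ be the diameter when all punctures are labelled. Forgetting labels does not increase the diameter.

We will twice use the following consequence of the triangle inequality.

> $(\ast)$ If $\phi:\mathcal M'\to\overline{\mathcal M}$ is $1$-Lipschitz and every point of $\mathcal M$ has distance at most $r$ from its image, then $\operatorname{diam}\mathcal M\le\operatorname{diam}\mathcal M'+2r$.

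**Lemma 4.** *For $n\ge5$, we have $D_1(g,n)\le D_1(g,\lceil n/2\rceil)+C\sqrt N$.*

*Proof.* Define $\phi:\mathcal M^1_{g,\lceil n/2\rceil}\to\overline{\mathcal M}{}^1_{g,n}$ by attaching a thrice-punctured sphere, by a node, at every unlabelled puncture. If $n$ is even, also attach one at the labelled puncture, and move the label to one of its two free punctures.

A thrice-punctured sphere has no moduli, and every mapping class of the smaller surface that fixes the labelled puncture extends over the attached spheres. So $\phi$ is well defined, and it is $1$-Lipschitz by (F1).

Given $X\in\mathcal M^1_{g,n}$, move to a thick surface by Lemma 2. Apply Lemma 3, choosing all punctures if $n$ is even and all unlabelled punctures if $n$ is odd. The stratum of the resulting multicurve projects to the image of $\phi$. By Lemma 1, $X$ is within $C\sqrt N$ of that image. Now apply $(\ast)$. $\square$

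Suppose $n>\max(g,4)$, and apply Lemma 4 repeatedly until the number of punctures is at most $\max(g,4)$. A step starting with $p$ punctures has $2g-2+p\le3p$, so it costs at most $C\sqrt p$. It leaves $\lceil p/2\rceil\le\frac35p$ punctures. Summing the geometric series gives
$$D(g,n)\le C\sqrt n+D_{\rm all}(g,n')\qquad\text{for some } n'\le\max(g,4)\text{ with }2g-2+n'>0. \tag{2}$$
If $n\le\max(g,4)$, then (2) holds trivially with $n'=n$. In genus zero we have $n'\in\{3,4\}$, so
$$D(0,n)\le C\sqrt n. \tag{3}$$

## 5. Two shears, and the genus

**Lemma 5.** *For $m\ge3$, we have $D_{\rm all}(0,m)\le C\sqrt m\log m$.*

*Proof.* Let $Z=\widehat{\mathbb C}\setminus\{1,\dots,m\}$. By (3), every labelled surface is within $C\sqrt m$ of $Z$ with some labelling. It remains to compare two labellings of $Z$, which differ by a permutation $\tau$.

By linear interpolation, choose $(m-1)$-Lipschitz functions $u,v:\mathbb R\to\mathbb R$ with $u(j)=\tau(j)$ and $v(\tau(j))=j$ for $j=1,\dots,m$. Apply in turn the maps
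$$(x,y)\mapsto(x,\,y+u(x)),\qquad(x,y)\mapsto(x-v(y),\,y),\qquad(x,y)\mapsto(y,-x).$$
They send
$$(j,0)\mapsto(j,\tau(j))\mapsto(0,\tau(j))\mapsto(\tau(j),0).$$

Each of the two shears is a piecewise affine homeomorphism whose derivative has determinant $1$ and norm at most $m$. It is therefore $m^2$-quasiconformal. The composition extends to an $m^4$-quasiconformal map of the sphere that induces $\tau$ on the punctures. By (F6), the two labellings are at distance at most $2\sqrt{2\pi m}\log m$. $\square$

We now reduce to genus zero by pinching $g$ curves, as is done for fixed $g$ in [CP, §6]. Lemma 1 makes this efficient for large $g$ as well.

**Lemma 6.** *We have $D_{\rm all}(g,n)\le C\sqrt N\log(N+1)$.*

*Proof.* Let $m=2g+n=N+2$. Given a sphere with $m$ labelled punctures, join punctures $2i-1$ and $2i$ into a node for $i=1,\dots,g$. By (F1), this defines a $1$-Lipschitz map $\phi$ into the completed labelled moduli space of type $(g,n)$.

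Given $X$ of type $(g,n)$, take the pants decomposition in (F5) and a spanning tree of its dual graph. The $g$ curves dual to the edges outside this tree form a multicurve $\sigma$ of length at most $CN^2$. Its complement is connected and has genus zero, so $\mathcal S_\sigma$ projects to the image of $\phi$.

By Lemma 1, $X$ is within $C\sqrt N\log(N+1)$ of this image. Now apply $(\ast)$ and Lemma 5. $\square$

**Proof of the upper bound.** In (2) we have $2g-2+n'\le3g+2$. Lemma 6 therefore gives
$$D(g,n)\le C\sqrt n+C\sqrt{3g+2}\,\log(3g+3)\le C\bigl(\sqrt n+\sqrt g\log(g+1)\bigr).$$
This completes the proof of the Theorem. $\square$

## 6. Complements

Nothing in this section is used above.

### The upper bound is sharp

Wu [Wu, Theorem 1.1] proved that $D(g,0)\ge c\sqrt g\log g$ for large $g$. This has the following consequence.

**Corollary.** *Whenever $3g-3+n\ge1$, the diameter $D(g,n)$ is comparable to $\sqrt n+\sqrt g\log(g+1)$, with absolute constants.*

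*Proof.* The WP norm of a tangent vector is the least $L^2$ norm of a Beltrami differential representing it. For $g\ge2$, filling in the punctures decreases the hyperbolic area form, by the Schwarz lemma. The surjection $\mathcal M_{g,n}\to\mathcal M_{g,0}$ is therefore $1$-Lipschitz, and $D(g,n)\ge D(g,0)$. Combine Wu's bound with the Theorem, noting that $2\sqrt\xi\ge\max(2,\sqrt n)$. $\square$

### On the convergence of $D(g,n)/\sqrt n$

The argument for convergence in [CP, §6] starts from the bound (3). It then uses the comparisons $D(0,n)\le D(0,n+1)$ and $\sqrt k\,D(0,n)\le D(0,kn-2k+2)$, which are attributed to convexity of strata.

Strata are convex in $\overline{\mathcal T}$, but a shortest path in the quotient may lift to a path ending on a different translate of the stratum. The following example shows that this can shorten distances by an amount of order $\sqrt n$.

Encode maximally noded spheres by trivalent trees, and call a vertex carrying two leaves a *cherry*. Take a path $v_1\dots v_{j+1}$ with $j\ge1$. Attach a cherry to every $v_i$, a second cherry to $v_1$, and a leaf to $v_{j+1}$. The resulting tree $Y$ has $n+1$ leaves, where $n=2j+4$. Obtain $X_1$ from $Y$ by replacing the cherry at $v_{j+1}$ with a leaf. Obtain $X_2$ by doing the same to a cherry at $v_1$.

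Define $f_{\rm odd}$ like $f$, using only the curves that split the $n$ punctures into two sets of odd size. It is mapping-class invariant, and it is $\frac12$-Lipschitz by the proof of Lemma 2(a). The surface $X_1$ has no nodes of this kind, while $X_2$ has $j$ of them. Hence
$$d(X_1,X_2)\ge2\sqrt j=\sqrt{2n-8}\qquad\text{in }\overline{\mathcal M}_{0,n}.$$
Yet attaching a thrice-punctured sphere at the new leaf turns both into the same point $Y\in\overline{\mathcal M}_{0,n+1}$.

This example does not disprove the comparisons of diameters or the existence of the limit. It shows that they need an argument beyond convexity, and I do not have one.
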